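# Hilbert Polynomials and Stable 2-Systoles of Products of Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stable 2-systole of metrics on $(S^2)^n$ whose scalar curvature is at least that of the product of unit spheres. On $S^2\times S^2$, the optimal upper bound was expected to be $4\pi$. We show that it is at least $6\pi$, and that $4\pi$ is already exceeded by metrics arbitrarily close to the product metric. On $(S^2)^n$, the optimal bound is at least $2\pi(n+1)$. The estimate provided by spin$^c$ Dirac operators therefore has the correct order of growth, up to a factor $\log n$.

## 0. Introduction

A positive lower bound for the scalar curvature $\kappa$ often forces the existence of small surfaces. By the Gauss–Bonnet theorem, a metric on $S^2$ with $\kappa\ge2$ has area at most $4\pi$. Bray, Brendle and Neves proved the same bound for the least area of a non-contractible sphere in a closed 3-manifold ([BBN]), and Zhu proved it for $S^2\times T^k$ in dimensions up to seven ([Z]). In all these cases, products with the unit sphere are extremal.

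On simply connected manifolds, Dirac operators give access to a related invariant. The *stable norm* of a real homology class of degree two is the infimum of the areas of the real cycles representing it. The *stable 2-systole* $\operatorname{stsys}_2(g)$ is the smallest stable norm of an integral class of infinite order.

In [GS], Goette and Semmelmann bound $\min\kappa$ by the curvature of a line bundle, which they select by means of a Hilbert polynomial. Since the stable norm is dual to the comass of two-forms, such estimates control the stable 2-systole, cf. [G], section 5.9. In this way, Cecchini, Hirsch and Zeidler proved the sharp inequality
$$\min\kappa\cdot\operatorname{stsys}_2(g)\le4\pi n(n+1)$$
on $\mathbb CP^n$ ([CHZ]). Tsiamis treated further manifolds with $b_2=1$ ([T]).

The simplest examples with $b_2>1$ are the products of two-spheres. Put
$$\sigma_n:=\sup\bigl\{\operatorname{stsys}_2(g)\bigm| g\text{ is a metric on }(S^2)^n\text{ with }\kappa\ge2n\bigr\}.$$
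The product of unit spheres shows that $\sigma_n\ge4\pi$. Stryker proved $\sigma_2\le36\pi$ and $\sigma_n=O(n^4\log n)$ ([St]), and Kumar obtained $\sigma_2\le8\pi$ ([K]). Both authors state that the expected value of $\sigma_2$ is $4\pi$. This bound holds for Kähler metrics by a theorem of Sha ([Sh]); see also Richard's estimate for stretched metrics ([R]).

In this paper, we show that the expected inequality is false.

**0.1. Theorem.** *For every $\varepsilon>0$, there is a Riemannian metric $g$ on $S^2\times S^2$ with*
$$\kappa\ge4\qquad\text{and}\qquad\operatorname{stsys}_2(g)>6\pi-\varepsilon .$$

Thus $6\pi\le\sigma_2\le8\pi$. We do not determine the exact value. In higher dimensions, the product metric misses the optimum by an unbounded factor.

**0.2. Theorem.** *There is a universal constant $C$ such that for all $n\ge2$,*
$$2\pi(n+1)\le\sigma_n\le C\,n\log n .$$

The new part is the lower bound. It says that the supremum of $\min\kappa\cdot\operatorname{stsys}_2$ on $(S^2)^n$ is at least as large as on $\mathbb CP^n$. The upper bound follows from Kumar's method and a theorem of Banaszczyk, and we recall its proof for comparison.

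The metrics in these theorems are far from products. One might hope that the bound $4\pi$ survives locally, or for positive Ricci curvature. This is not the case either.

**0.3. Theorem.** *For each $n\ge2$, there is a smooth family of metrics $\bar g_\varepsilon$ on $(S^2)^n$, defined for small $\varepsilon\ge0$, such that $\bar g_0$ is the product of unit spheres, $\kappa\ge2n$, and*
$$\operatorname{stsys}_2(\bar g_\varepsilon)\ge4\pi+\frac{8\pi}{3n}\,\varepsilon^3-O(\varepsilon^4).$$

*Remark.* The homological and the spherical 2-systole of $(S^2)^n$ are at least as large as the stable one. So the product metric is not a local maximizer for these invariants either.

Our construction can be described in terms of the Hilbert polynomial of [GS], taken in several variables. For $(S^2)^n$ it equals $t_1\cdots t_n$, which is the polarization of the leading term $t^n/n!$ of the Hilbert polynomial of $\mathbb CP^n$. We realize this identity geometrically. We build a manifold from pieces that are almost isometric to $\mathbb CP^n$ or $\mathbb CP^n/\mathbb Z_2$, such that on each piece, all the relevant two-forms are multiples of the Kähler form. For $n=2$, two pieces give $S^2\times S^2$ directly. For $n\ge3$, the Hilbert polynomial identifies the spin bordism class, and we finish with the surgery technique of Gromov and Lawson ([GL]). A comparable invariance principle for systolic constants, without curvature conditions, can be found in [Br].

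The paper is organized as follows. Section 1 recalls the spin$^c$ estimate and derives the upper bound. In Section 2, we show that comass bounds and scalar curvature bounds can be preserved simultaneously under surgery. Section 3 constructs the building blocks and proves Theorem 0.1. In Section 4, we polarize the Hilbert polynomial and complete the proof of Theorem 0.2. The last section contains the proof of Theorem 0.3.

## 1. Stable Norms and the Hilbert Polynomial

In this section, we collect the known estimates and explain where they leave room for a counterexample.

Let $(N,g)$ be a closed Riemannian manifold. At each point, a two-form can be written as $\alpha=\sum_j\lambda_j\,e^{2j-1}\wedge e^{2j}$ in a suitable orthonormal frame. Its *comass* $|\alpha|_*=\max_j|\lambda_j|$ is its largest value on an orthonormal pair of vectors. The norm used in [GS] is $\|\alpha\|=\sum_j|\lambda_j|$.

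For $x\in H^2(N,\mathbb R)$, let $\|x\|_*$ be the infimum of $\max_N|\alpha|_*$ over all closed forms $\alpha$ representing $x$. This norm is dual to the stable norm ([F]). Suppose that $x_1,\dots,x_n$ is a basis of $H^2(N,\mathbb Z)$. Every integral homology class of infinite order has a non-zero integer pairing with some $x_i$. Hence
$$\operatorname{stsys}_2(g)\ge\Bigl(\max_i\|x_i\|_*\Bigr)^{-1}.\tag{1.1}$$

**1.2. Definition.** Let $N$ be a closed spin manifold of dimension $2n$, and let $x=(x_1,\dots,x_n)$ be classes in $H^2(N,\mathbb Z)$. Write $t\cdot x=\sum t_ix_i$. The *Hilbert polynomial* of $(N,x)$ is
$$P_{N,x}(t)=\bigl(\hat A(N)\,e^{t\cdot x}\bigr)[N].$$

It has degree at most $n$, and the coefficient of $t_1\cdots t_n$ is $(x_1\cdots x_n)[N]$. For $t\in\mathbb Z^n$, its value is the index of a spin$^c$ Dirac operator with canonical class $2\,t\cdot x$.

**1.3. Proposition** ([Hi], [GS], [CHZ]). *If $t\in\mathbb Z^n$ and $P_{N,x}(t)\ne0$, then every metric on $N$ satisfies*
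$$\min\kappa\le8\pi n\,\|t\cdot x\|_* .$$

*Proof.* Represent $2\,t\cdot x$ by $-\frac1{2\pi}\alpha$. If $\kappa>2\|\alpha\|$ everywhere, then the spin$^c$ Dirac operator is invertible by the Bochner–Lichnerowicz–Weitzenböck formula, see [GS], section 1. Therefore $\min\kappa\le2\max\|\alpha\|\le2n\max|\alpha|_*$. Now take the infimum over $\alpha$. ∎

On $M=(S^2)^n$, we always let $x_i$ be the generator of the $i$-th factor. Then
$$P_{M,x}(t)=t_1\cdots t_n .\tag{1.4}$$

**1.5. Corollary** (cf. [K]). *We have $\sigma_n\le Cn\log n$ for $n\ge2$.*

*Proof.* Let $g$ be a metric on $M$ with $\kappa\ge2n$, and let $\mu$ be the covering radius of $H^2(M,\mathbb Z)$ with respect to $\|\cdot\|_*$. Choose $y\in\mathbb Z^n$ such that $y\cdot x$ lies within distance $\mu$ of $\frac12\sum x_i$. Then all entries of $t=2y-(1,\dots,1)$ are odd, and $\|t\cdot x\|_*\le2\mu$. By (1.4) and Proposition 1.3, we get $\mu\ge\frac1{8\pi}$.

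In any $n$-dimensional normed space, the covering radius of a lattice times the length of a shortest non-zero dual lattice vector is at most $C_0n(1+\log n)$, with $C_0$ universal ([Ba]). Here, that length is $\operatorname{stsys}_2(g)$. ∎

**1.6. Remark.** For $\kappa\ge2n$, Proposition 1.3 says that $\|t\cdot x\|_*\ge\frac1{4\pi}$ whenever no entry of $t\in\mathbb Z^n$ vanishes. For the product metric, $\|t\cdot x\|_*=\frac1{4\pi}\max|t_i|$. But the estimate is also compatible with norms for which the individual classes $x_i$ are much shorter than their sum. This suggests representing the $x_i$ by forms that are proportional to each other on each part of $M$. For $n=2$, the identity
$$t_1t_2=\tfrac14(t_1+t_2)^2-\tfrac14(t_1-t_2)^2$$
corresponds to two parts of opposite orientations, each contributing half as much as $\mathbb CP^2$.

## 2. Scalar Curvature, Comass and Surgery

We add closed two-forms to the surgery construction of [GL]. The forms will be cut off along a long cylinder, where this costs arbitrarily little comass.

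**2.1. Definition.** Let $x=(x_i)$ be a finite family of classes in $H^2(N,\mathbb R)$. Let $W(N,x)$ be the supremum of all $s>0$ for which there are a metric with $\kappa>s$ and closed forms $\alpha_i$ representing $x_i$ with $|\alpha_i|_*<1$. If there is no such $s$, put $W(N,x)=0$.

This number does not depend on orientations, and for a disjoint union it is the minimum over the components. By rescaling, a metric with $\kappa>s$ and $\|x_i\|_*<1/a$ for all $i$ shows that $W(N,x)\ge sa$. By (1.1), any basis $x$ of $H^2((S^2)^n,\mathbb Z)$ satisfies
$$\sigma_n\ge\frac1{2n}\,W\bigl((S^2)^n,x\bigr).\tag{2.2}$$

We need the bending construction in the following form.

**2.3. Lemma** ([GL], [RS], [BD]). *Let $(N,g)$ be compact with $\kappa>s>0$. Let $\Sigma$ be a closed submanifold of codimension at least three, with tubular neighbourhood $U$. Let $N_\delta$ be the complement of the open $\delta$-tube around $\Sigma$. For arbitrarily small $\delta>0$, there are a metric $g'$ on $N_\delta$ and a smooth map $\phi\colon N_\delta\to N_\delta$ with the following properties.*

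1. *The metric $g'$ has scalar curvature $\kappa'>s$. It is a product near $\partial N_\delta$ and induces the same metric on $\partial N_\delta$ as $g$.*
2. *The map $\phi\colon(N_\delta,g')\to(N_\delta,g)$ does not increase lengths. It is the identity outside $U$ and preserves $U\cap N_\delta$. On the product collar, it is the projection to $\partial N_\delta$.*

*The construction is local near $\Sigma$ and equivariant under isometries preserving $\Sigma$.*

*Proof.* Let $r$ be the distance from $\Sigma$. Consider a curve in the $(r,t)$-plane which first runs along the $r$-axis towards the origin, and which ends parallel to the $t$-axis at $r=\delta$. It defines a hypersurface in $N\times\mathbb R$ diffeomorphic to $N_\delta$. Let $g'$ be the induced metric and $\phi$ the projection to $N$.

Let $\vartheta$ be the angle between the curve and the $r$-axis, and let $\dot\vartheta\ge0$ be its derivative with respect to arc length. For small $r$, the Gauss equation gives
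$$\kappa'\ge\kappa\circ\phi+\frac{\sin^2\vartheta}{r^2}-C_1\,\frac{\dot\vartheta\sin\vartheta}{r}$$
with a constant $C_1$, see [RS], section 3.

First make $\vartheta$ slightly positive, with $\dot\vartheta$ so small that $\kappa'>s$ persists. Then follow a straight line until $r$ is as small as desired. From there on, any choice with $\dot\vartheta\le\sin\vartheta/(C_1r)$ gives $\kappa'\ge\kappa\circ\phi$. For $\dot\vartheta=\sin\vartheta/(2C_1r)$, the function $r^{1/(2C_1)}\sin\vartheta$ is constant, so $\vartheta$ reaches $\pi/2$ at a positive value of $r$. The jumps of $\dot\vartheta$ can be smoothed within the permitted range. ∎

**2.4. Lemma.** *Let $Z$ be a compact Riemannian manifold which is a product near its boundary. Let $\alpha$ be a closed two-form with $|\alpha|_*<1$ which on the collar is the pull-back of $d\lambda$, for some $\lambda\in\Omega^1(\partial Z)$. Attach a cylinder $\partial Z\times[0,T]$. For large $T$, the form $\alpha$ has a closed extension of comass less than $1$ that vanishes near the new boundary.*

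*Proof.* Let $\chi\colon[0,T]\to[0,1]$ equal $1$ near $0$ and $0$ near $T$, with $|\chi'|\le2/T$. Extend $\alpha$ by $d(\chi\lambda)=\chi\,d\lambda+\chi'\,dt\wedge\lambda$. The comass of this form is at most $|d\lambda|_*+2|\lambda|/T$. ∎

**2.5. Proposition.** *Let $V$ be the trace of a surgery of codimension at least three from $N$ to $N'$, and let $x$ be a finite family in $H^2(V,\mathbb R)$. Then*
$$W(N',x|_{N'})\ge W(N,x|_N).$$

*Proof.* Let $g$, $s$ and $\alpha_i$ be as in Definition 2.1 for $N$. Let $U\cong S^p\times D^q$ be the tube in which the surgery takes place. The union of $U\times[0,1]$ and the attached handle is contractible, so $x_i$ has a representative on $V$ that vanishes there. Its restriction $\beta_i$ to $N$ vanishes on $U$, and the extension of $\beta_i|_{N\setminus U}$ by zero represents $x_i|_{N'}$. Write $\alpha_i=\beta_i+d\lambda_i$ on $N$.

Apply Lemma 2.3. The form $\phi^*\alpha_i=\beta_i+d\,\phi^*\lambda_i$ has comass less than $1$. On the collar, it is the pull-back of $d(\lambda_i|_{\partial N_\delta})$. By Lemma 2.4, after attaching a long cylinder, we may replace it by $\beta_i+d(\chi\,\phi^*\lambda_i)$. We extend this form by zero over $D^{p+1}\times S^{q-1}$. The result represents $x_i|_{N'}$ and has comass less than $1$, whichever metric we use on the last piece.

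It remains to choose that metric. For small $\delta$, the metric $\gamma$ on $\partial N_\delta$ extends to a metric of positive scalar curvature on $D^{p+1}\times S^{q-1}$ which is a product near the boundary ([GL]; [RS], section 3). Multiply this metric by a small constant $\rho_0^2$, so that its scalar curvature exceeds $s$. Then insert a cylinder $dt^2+\rho(t)^2\gamma$ on which $\rho$ increases from $\rho_0$ to $1$. Since $\gamma$ has scalar curvature greater than $s$, so has this cylinder if $\rho$ varies slowly enough. ∎

We regard $n$ integral classes of degree two as a map to $K^n$, where $K=\mathbb CP^\infty$.

**2.6. Corollary.** *Let $M=(S^2)^n$ with $n\ge3$. If $[M,x]=[N,y]$ in $\Omega^{\rm spin}_{2n}(K^n)$, then $W(M,x)\ge W(N,y)$.*

*Proof.* This is the bordism argument of [GL]. Let $V\to K^n$ be a spin bordism. By surgeries on spheres of dimension at most one in the interior, we make $V$ simply connected.

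The kernel of $\pi_2(V)\to\pi_2(K^n)$ is finitely generated. Because $V$ is spin and $\dim V\ge7$, its generators are represented by embedded spheres with trivial normal bundle, and we kill them by surgery. Since $\pi_2(M)\to\pi_2(K^n)$ is an isomorphism, the pair $(V,M)$ is now 2-connected.

Hence $V$ is built from $M$ by attaching handles of index at least three. Dually, $M$ arises from $N$ by surgeries of codimension at least three. The classes are defined on all of $V$, so Proposition 2.5 applies at each step. ∎

## 3. Sphere Bundles over Complex Projective Space

We now construct the building blocks. They are doubles of the complement of a small ball in $\mathbb CP^n/\mathbb Z_k$. For $n=2$, the block is $S^2\times S^2$ itself.

Fix $n\ge2$. Put $k=1$ if $n$ is odd and $k=2$ if $n$ is even. Let $D$ be the disc bundle of $\mathcal O(k)\to\mathbb CP^{n-1}$, and let $B$ be its double, oriented like the first copy of $D$. Then $B$ is the sphere bundle of $\mathcal O(k)\oplus\mathbb R$.

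Let $h\in H^2(B,\mathbb Z)$ be the pull-back of the hyperplane class. We have $w_2(B)=(n+k)h=0$ modulo 2, so $B$ is spin.

Let $\ell_+$ and $\ell_-$ be projective lines in the two zero sections, oriented by the projection to $\mathbb CP^{n-1}$. They form a basis of $H_2(B,\mathbb R)$, because $\partial D=S^{2n-1}/\mathbb Z_k$ has no real homology in degrees one and two. We call the values of a class on $\ell_+$ and $\ell_-$ its *periods*.

The Poincaré dual $\xi$ of the first zero section has periods $(k,0)$. Put $u=\xi-(k-1)h$. Then $u$ and $h$ form a basis of $H^2(B,\mathbb Z)$, and
$$h\text{ has periods }(1,1),\qquad u\text{ has periods }(1,1-k),\qquad(u\,h^{n-1})[B]=1.\tag{3.1}$$

**3.2. Proposition.** *Let $x$ be a finite family in $H^2(B,\mathbb R)$, all of whose periods lie in $[-1,1]$. Then*
$$W(B,x)\ge4\pi n(n+1).$$

*Proof.* Let $g_0$ be the Fubini–Study metric of holomorphic sectional curvature 4 on $\mathbb CP^{n-1}$, with Kähler form $\omega_0$. Let $\theta$ be the Hopf connection form on $S^{2n-1}$, so that $d\theta=2\omega_0$. For a positive function $\Theta(\tau)$, we use Calabi's ansatz
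$$g=\frac{d\tau^2}{4\Theta}+\Theta\,\theta^2+\tau\,g_0$$
on $(0,A)\times S^{2n-1}/\mathbb Z_k$, see [HS]. This is a Kähler metric with Kähler form $\omega=\frac12d(\tau\theta)$. With $Q=\tau^{n-1}\Theta$, its scalar curvature is
$$\kappa=\frac{4n(n-1)}{\tau}-\frac{4Q''}{\tau^{n-1}} .\tag{3.3}$$

The Hopf circles in the quotient have $\theta$-length $2\pi/k$. Therefore $g$ and $\omega$ extend smoothly over a copy of $\mathbb CP^{n-1}$ at $\tau=A$ if $\Theta$ is smooth there, with $\Theta(A)=0$ and $\Theta'(A)=-k$. In this case, each set $\{\tau\ge\tau_0\}$ is diffeomorphic to $D$.

The function $Q_0=\tau^n-\tau^{n+1}$ gives the Fubini–Study metric of $\mathbb CP^n$, divided by $\mathbb Z_k$. It has $\kappa=4n(n+1)$, $A=1$ and $\Theta'(1)=-1$. For $k=2$, there is a cone angle $\pi$ along $\tau=1$, which we remove as follows.

Fix $0<\varepsilon<\frac2{n+1}$. Choose a smooth convex function $\psi$ which vanishes for $\tau\le1-\varepsilon$ and is positive for $\tau>1-\varepsilon$. Put $Q_\nu=Q_0-\nu\psi$ for $\nu\ge0$. This function is concave on $[1-\varepsilon,1]$. It has a unique zero $A_\nu$ in that interval, which is simple and depends continuously on $\nu$. As $\nu\to\infty$, we have $A_\nu\to1-\varepsilon$, and by concavity,
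$$Q_\nu'(A_\nu)\le-\frac{Q_0(1-\varepsilon)}{A_\nu-1+\varepsilon}\longrightarrow-\infty .$$
So we can choose $\nu$ such that $\Theta'(A_\nu)=-k$. Write $A=A_\nu$. Since $\psi''\ge0$, formula (3.3) gives $\kappa\ge4n(n+1)$. The Kähler form has comass $1$, and its integral over a line in $\{\tau=A\}$ is $\pi A$.

Near $\tau=0$, our metric is the quotient by $\mathbb Z_k$ of a punctured geodesic ball in $\mathbb CP^n$. We apply Lemma 2.3 equivariantly at the centre of this ball. We obtain a metric on $D$ with $\kappa>4n(n+1)-\varepsilon$ which is a product near the boundary. On the collar, $\phi^*\omega$ is the pull-back of $\frac12d(\tau_0\theta)$ for some constant $\tau_0$.

Now apply Lemma 2.4 to $(1-\varepsilon)\phi^*\omega$. This yields a closed form $\eta$ of comass less than $1$ which vanishes near the boundary. Its integral over a line in the zero section is
$$a=(1-\varepsilon)\pi A\ge(1-\varepsilon)^2\pi .$$

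The doubled metric on $B$ is smooth. The two copies $\eta_\pm$ of $\eta$ have disjoint supports. A class with periods $(d_+,d_-)\in[-1,1]^2$ is represented by $(d_+\eta_++d_-\eta_-)/a$, and this form has comass less than $1/a$. Hence
$$W(B,x)\ge\bigl(4n(n+1)-\varepsilon\bigr)(1-\varepsilon)^2\pi .$$
Now let $\varepsilon\to0$. ∎

*Proof of Theorem 0.1.* For $n=2$, the manifold $B$ is a spin $S^2$-bundle over $S^2$, so it is diffeomorphic to $S^2\times S^2$. By (3.1), the basis $u,h$ has periods $\pm1$. Proposition 3.2 gives $W(B,(u,h))\ge24\pi$, and (2.2) gives $\sigma_2\ge6\pi$. ∎

**3.4. Remark.** For $n=2$, the classes $\ell_\pm$ are those of the diagonal and the antidiagonal, up to sign. The two factors are $\frac12(\ell_+\pm\ell_-)$. For the product metric, the classes $\ell_\pm$ have stable norm $8\pi$, and the factors have stable norm $4\pi$. For the metrics above, rescaled to $\kappa\ge4$, all four norms tend to $6\pi$.

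## 4. Polarization of the Hilbert Polynomial

In this section, we write $(S^2)^n$ as an alternating sum of the blocks $B$ in spin bordism. The Hilbert polynomial is a complete invariant on the relevant subgroup.

Let $p_i$ be the endomorphism of $\Omega^{\rm spin}_{2n}(K^n)$ that replaces the $i$-th cohomology class by zero. The $p_i$ are commuting idempotents. Put
$$\Delta=(1-p_1)\cdots(1-p_n).$$
The Hilbert polynomial is an additive bordism invariant, and applying $p_i$ amounts to setting $t_i=0$. So $\Delta$ acts on Hilbert polynomials as a mixed finite difference, which keeps only the monomials divisible by $t_1\cdots t_n$. For reasons of degree, the Hilbert polynomial of $\Delta[N,x]$ is therefore
$$(x_1\cdots x_n)[N]\cdot t_1\cdots t_n .\tag{4.1}$$

**4.2. Lemma.** *An element of the image of $\Delta$ is determined by its Hilbert polynomial.*

*Proof.* The product $K^n$ splits stably as a wedge of smash products of its factors. Under this splitting, $\Delta$ is the projection onto the reduced bordism group of $K\wedge\dots\wedge K$, with $n$ factors. This space is $(2n-1)$-connected, and its homology in degree $2n$ is $\mathbb Z$. Its reduced spin bordism group in degree $2n$ is thus isomorphic to $\mathbb Z$, and the isomorphism is given by the number $(x_1\cdots x_n)[N]$. This number is a coefficient of the Hilbert polynomial. ∎

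*Proof of Theorem 0.2.* The upper bound is Corollary 1.5, and the lower bound for $n=2$ is Theorem 0.1. Let $n\ge3$ and $M=(S^2)^n$. Since $S^2$ bounds a ball, we have $p_i[M,x]=0$ for all $i$. Thus $[M,x]=\Delta[M,x]$.

Equip $B$ with the $n$ classes $y=(u,h,\dots,h)$. By (3.1) and (4.1), the Hilbert polynomial of $\Delta[B,y]$ is $t_1\cdots t_n$. This agrees with (1.4), so Lemma 4.2 gives
$$[M,x]=\Delta[B,y]=\sum_{S\subset\{1,\dots,n\}}(-1)^{n-|S|}\,[B,y^S],\tag{4.3}$$
where $y^S_i=y_i$ for $i\in S$, and $y^S_i=0$ otherwise.

The right hand side is represented by a disjoint union of $2^n$ copies of $B$ with suitable orientations. By (3.1), all periods of all the classes $y_i^S$ lie in $\{-1,0,1\}$. Proposition 3.2 and Corollary 2.6 imply that $W(M,x)\ge4\pi n(n+1)$. By (2.2), we conclude that $\sigma_n\ge2\pi(n+1)$. ∎

**4.4. Remark.** Proposition 1.3 with $t=(1,\dots,1)$ bounds $W$ from above. Altogether,
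$$4\pi n(n+1)\le W\bigl((S^2)^n,x\bigr)\le8\pi n^2 .$$
For this invariant, the spin$^c$ estimate is therefore optimal up to a factor less than two in every dimension. The logarithm in Theorem 0.2 comes only from the geometry of numbers.

Stryker asks how much can be gained by twisting with bundles of higher rank ([St]). Our results limit the gain for any method. The known upper bound for $\sigma_2$ can be improved at most by a factor $4/3$, and the one for $\sigma_n$ at most by a factor of order $\log n$.

## 5. Deformations of the Product Metric

We finally prove Theorem 0.3. We deform the product metric on $S^2\times S^2$ in such a way that the spheres in both rulings remain calibrated. The average scalar curvature is unchanged to second order, but it increases to third order. A conformal change then makes the scalar curvature almost constant, at a cost of fourth order.

Let $(p,q)\in S^2\times S^2\subset\mathbb R^3\times\mathbb R^3$. For a tangent vector $(v,w)$, put
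$$|(v,w)|^2_{g_\varepsilon}=|v|^2+|w|^2-2\varepsilon\,\langle p\times v,\;q\times w\rangle .$$
To first order and up to scaling, this is Cheeger's deformation along the diagonal action of $SO(3)$ ([Ch]). The metric $g_\varepsilon$ is invariant under this action and under the exchange of the factors.

Write $z=\langle p,q\rangle$ and $Y=3z^2-1$. All error terms below are uniform on $S^2\times S^2$.

**5.1. Lemma.** *Put*
$$\mu=\frac{4\varepsilon^2-\frac{16}3\varepsilon^3}{64-72\varepsilon}\qquad\text{and}\qquad\tilde g_\varepsilon=e^{2\mu Y}g_\varepsilon .$$
*Then the scalar curvature of $\tilde g_\varepsilon$ is $4+\frac43\varepsilon^3+O(\varepsilon^4)$.*

*Proof.* The curve $p=(\cos t,\sin t,0)$, $q=(\cos t,-\sin t,0)$ with $0\le t\le\frac\pi2$ meets all orbits, and $z=\cos2t$. Let $\theta_1,\theta_2,\theta_3$ be the left-invariant forms dual to the standard generators of $\mathfrak{so}(3)$. Evaluating $g_\varepsilon$ on $\partial_t$ and on these generators gives
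$$\tfrac12g_\varepsilon=(1+\varepsilon)\,dt^2+a^2\theta_1^2+b^2\theta_2^2+c^2\theta_3^2,$$
where
$$a^2=(1+\varepsilon z)\sin^2t,\qquad b^2=(1-\varepsilon z)\cos^2t,\qquad c^2=1-\varepsilon .$$

Since $c$ is constant, the standard formula for metrics of this type reduces to
$$\kappa(g_\varepsilon)=\frac{a'b'-(ab)''}{(1+\varepsilon)\,ab}+\frac1{c^2}\left(1-\frac{(a^2+b^2-c^2)^2}{4a^2b^2}\right).$$
We have $2ab=\sqrt{1-\varepsilon^2z^2}\,\sin2t$ and $a^2+b^2-c^2=\varepsilon(1-z^2)$. Moreover,
$$\frac{a'b'}{ab}=\frac{4\varepsilon^2z^2-(1-\varepsilon)^2}{1-\varepsilon^2z^2},\qquad\frac{(ab)''}{ab}=-4+\varepsilon^2(16z^2-4)+O(\varepsilon^4).$$
Up to $O(\varepsilon^4)$, the two summands of $\kappa(g_\varepsilon)$ are therefore
$$3-\varepsilon+\varepsilon^2(4-13z^2)+\varepsilon^3(15z^2-4)\qquad\text{and}\qquad1+\varepsilon+\varepsilon^2z^2+\varepsilon^3z^2 .$$
Adding them, we obtain
$$\kappa(g_\varepsilon)=4+\tfrac43\varepsilon^3-\bigl(4\varepsilon^2-\tfrac{16}3\varepsilon^3\bigr)Y+O(\varepsilon^4).\tag{5.2}$$

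For a function $f$ of $t$, the Laplacian of $g_\varepsilon$ is
$$\operatorname{div}\nabla f=\frac1{2(1+\varepsilon)}\Bigl(f''+\frac{(ab)'}{ab}f'\Bigr).$$
This gives $\operatorname{div}\nabla Y=-12(1-\varepsilon)Y+O(\varepsilon^2)$. Since $\mu=O(\varepsilon^2)$, the formula for a conformal change in dimension four yields
$$\begin{aligned}\kappa(\tilde g_\varepsilon)&=e^{-2\mu Y}\bigl(\kappa(g_\varepsilon)-6\mu\operatorname{div}\nabla Y-6\mu^2|\nabla Y|^2\bigr)\\&=\kappa(g_\varepsilon)+\mu\,(64-72\varepsilon)\,Y+O(\varepsilon^4).\end{aligned}$$
By the choice of $\mu$, the multiples of $Y$ cancel against those in (5.2). ∎

**5.3. Lemma.** *With respect to $\tilde g_\varepsilon$, we have $\|x_i\|_*\le\frac1{4\pi}+O(\varepsilon^4)$ for $i=1,2$.*

*Proof.* By symmetry, it suffices to treat $x_1$. Let $\omega_1$ be the area form of the first factor, so that $\omega_1(v,v')=\langle p,v\times v'\rangle$. Consider the one-form $\lambda=\langle p,q\times dq\rangle$ and the closed form
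$$\beta=\omega_1+\varepsilon\,d\lambda ,$$
which represents $4\pi x_1$. It is a coupling form in the sense of [GLS]. Explicitly,
$$d\lambda\bigl((v,w),(v',w')\bigr)=\langle v,q\times w'\rangle-\langle v',q\times w\rangle+2\langle p,w\times w'\rangle .$$

On each sphere $S^2\times\{q\}$, the metric $g_\varepsilon$ is the unit round metric, and $\beta$ restricts to its area form. The $g_\varepsilon$-normal space of this sphere consists of the vectors $(\varepsilon\,\zeta\times p,\,w)$ with $\zeta=q\times w$. For these vectors,
$$\beta\bigl((\varepsilon\,\zeta\times p,w),(v',0)\bigr)=\varepsilon\langle\zeta,v'\rangle-\varepsilon\langle v',\zeta\rangle=0 .$$
Choose a $g_\varepsilon$-orthonormal frame with $e_1,e_2$ tangent to the sphere. Then
$$\beta=e^1\wedge e^2+\gamma\,e^3\wedge e^4\qquad\text{with}\quad\gamma=O(\varepsilon).\tag{5.4}$$

On each sphere $S^2\times\{q\}$, the function $Y$ is a spherical harmonic with eigenvalue 6. Let $d_1$ and $*_1$ be the exterior derivative and the Hodge star of the first factor, and put $\eta=-\frac13*_1d_1Y$. Then $d\eta$ restricts to $2Y\omega_1$ on each of these spheres.

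In dimension four, the comass is given by $|\alpha|_*=(|\alpha^+|+|\alpha^-|)/\sqrt2$ in terms of the self-dual and anti-self-dual parts. It is therefore smooth near the compact set of forms (5.4) with $|\gamma|\le\frac12$, and its differential at such a form is $\alpha\mapsto\alpha(e_1,e_2)$. Consequently, with respect to $g_\varepsilon$,
$$|\beta+\mu\,d\eta|_*=1+2\mu Y+O(\mu^2).$$
Passing to $\tilde g_\varepsilon$ multiplies the comass by $e^{-2\mu Y}$. So the form $\beta+\mu\,d\eta$, which represents $4\pi x_1$, has $\tilde g_\varepsilon$-comass $1+O(\varepsilon^4)$. ∎

*Proof of Theorem 0.3.* Take the Riemannian product of $\tilde g_\varepsilon$ with $n-2$ unit spheres. By Lemma 5.1, there is a constant $C_2$ such that its scalar curvature is at least
$$2n+\tfrac43\varepsilon^3-C_2\,\varepsilon^4$$
for small $\varepsilon$. By Lemma 5.3 and (1.1), its stable 2-systole is at least $4\pi-O(\varepsilon^4)$.

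Let $\bar g_\varepsilon$ be this product metric multiplied by the constant $1+\frac{2}{3n}\varepsilon^3-\frac{C_2}{2n}\varepsilon^4$. Then $\kappa\ge2n$, and all areas are multiplied by the same constant. This gives the asserted inequality. ∎

## References

[Ba] W. Banaszczyk, *Inequalities for convex bodies and polar reciprocal lattices in $\mathbb R^n$ II: Application of K-convexity*, Discrete Comput. Geom. 16 (1996), 305–311.

[BD] C. Bär, M. Dahl, *Surgery and the spectrum of the Dirac operator*, J. reine angew. Math. 552 (2002), 53–76.

[BBN] H. Bray, S. Brendle, A. Neves, *Rigidity of area-minimizing two-spheres in three-manifolds*, Comm. Anal. Geom. 18 (2010), 821–830.

[Br] M. Brunnbauer, *Homological invariance for asymptotic invariants and systolic inequalities*, Geom. Funct. Anal. 18 (2008), 1087–1117.

[CHZ] S. Cecchini, S. Hirsch, R. Zeidler, *Stable 2-systoles, scalar curvature and spin$^c$ comass bounds*, arXiv:2604.25900.

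[Ch] J. Cheeger, *Some examples of manifolds of nonnegative curvature*, J. Diff. Geom. 8 (1973), 623–628.

[F] H. Federer, *Real flat chains, cochains and variational problems*, Indiana Univ. Math. J. 24 (1974), 351–407.

[GS] S. Goette, U. Semmelmann, *Spin$^c$ structures and scalar curvature estimates*, Ann. Global Anal. Geom. 20 (2001), 301–324.

[G] M. Gromov, *Four lectures on scalar curvature*, in: Perspectives in Scalar Curvature, Vol. 1, World Scientific (2023), 1–514.

[GL] M. Gromov, H. B. Lawson Jr., *The classification of simply connected manifolds of positive scalar curvature*, Ann. of Math. 111 (1980), 423–434.

[GLS] V. Guillemin, E. Lerman, S. Sternberg, *Symplectic Fibrations and Multiplicity Diagrams*, Cambridge Univ. Press (1996).

[Hi] N. Hitchin, *Harmonic spinors*, Adv. in Math. 14 (1974), 1–55.

[HS] A. D. Hwang, M. A. Singer, *A momentum construction for circle-invariant Kähler metrics*, Trans. Amer. Math. Soc. 354 (2002), 2285–2325.

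[K] A. Kumar, *Stable systolic inequalities via mod n covering*, arXiv:2604.26891.

[R] T. Richard, *On the 2-systole of stretched enough positive scalar curvature metrics on $\mathbb S^2\times\mathbb S^2$*, SIGMA 16 (2020), 136.

[RS] J. Rosenberg, S. Stolz, *Metrics of positive scalar curvature and connections with surgery*, in: Surveys on Surgery Theory, Vol. 2, Ann. of Math. Stud. 149 (2001), 353–386.

[Sh] Z. Sha, *The 2-systole on compact Kähler surfaces with positive scalar curvature*, arXiv:2601.02901.

[St] D. Stryker, *Stable 2-systole bounds in positive scalar curvature*, arXiv:2604.22106.

[T] R. Tsiamis, *Sharp systolic inequalities for Kähler manifolds*, arXiv:2605.20178.

[Z] J. Zhu, *Rigidity of area-minimizing 2-spheres in n-manifolds with positive scalar curvature*, Proc. Amer. Math. Soc. 148 (2020), 3479–3489.
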